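# SCALAR PROPAGATORS ON ALGEBRAIC CURVES WITHOUT INTEGRALS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The correlators of a massless scalar field on a Riemann surface are governed by the differential of the third kind with purely imaginary periods. Ferrari and Sobczyk expressed it, on non-degenerate algebraic curves, through surface integrals which have to be evaluated numerically. We remove both the integrals and the non-degeneracy assumption. On every irreducible plane curve the differential is obtained as a limit of explicit rational expressions in the coefficients of the curve, the coordinates of the points and their complex conjugates. It is also the sum of a geometrically convergent series of such expressions. The error bounds are explicit, do not depend on the position of the poles, and remain valid when the curve degenerates. The propagator itself follows without any integration along paths. On a curve of degree $d$, accuracy $\varepsilon$ is reached with $O(d^{10}\log(d/\varepsilon))$ arithmetic operations, whatever the coefficients. We prove that this dependence on $\varepsilon$ is optimal.

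## 1. INTRODUCTION

In string theory, as in arithmetic geometry, a Riemann surface is often given by a polynomial equation $F(z,y)=0$. The standard formulas for its Green functions use other data: a homology basis, a period matrix and theta functions [1]. To obtain these from $F$ one has to locate the branch points and continue $y(z)$ analytically around them. It is therefore natural to look for formulas which involve the polynomial alone.

For the massless scalar field, the object to be found is the differential $\omega_{PQ}$ with simple poles of residues $+1$ at $P$ and $-1$ at $Q$ and with purely imaginary periods. Ferrari and Sobczyk [2] wrote it as a ratio of two determinants, assuming that the curve is non-degenerate. Their formula needs no homology basis, but its entries are two-dimensional integrals, which are left to numerical evaluation. A further line integral is needed to reach the propagator. Brown and Dupont [3] later expressed the propagator, which is the archimedean height pairing of number theory, as a quotient of single-valued periods. Eynard [4] gave a rational formula for a fundamental differential of the second kind on a general plane curve, but it does not include the normalization of the periods. The algorithm of van Bommel, Holmes and Müller [5] for general curves goes through period matrices and theta functions.

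Methods without integrals have been developed in the theory of heights. Tate's series [6] treats elliptic curves by repeatedly doubling a point. The principle extends to abelian varieties and beyond [7], with error constants depending on the variety. Its explicit versions for hyperelliptic curves of genus $g$ use the Kummer variety in $\mathbf{CP}^{2^g-1}$ [8]. De Jong and Müller [9] obtained limit formulas from division polynomials on hyperelliptic Jacobians. These hold at algebraic points and come without a rate of convergence, because the multiples of a point may approach the theta divisor. The same obstacle is known in Padé approximation under the name of spurious poles [10].

In this paper we give formulas without integrals for all irreducible plane curves, with arbitrary singularities. The idea of multiplying a divisor and then reducing it is taken from Néron and Tate. The new ingredient is an estimate which compares the potential of any effective divisor with the norm of a resultant. It cancels the spurious poles exactly. What remains is bounded in terms of the degree of the divisor and of the Taylor coefficients of $F$ at the point of observation, so that the moduli of the curve do not enter. A different bound independent of the moduli, for the weak $L^2$ norm of the gradient of the Green function, was proved by Laurain and Rivière [11].

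We deduce three results. Theorem 1 expresses $\omega_{PQ}$ and the propagator as limits built from one determinant and one resultant for each pole. Theorem 2 expresses them as geometrically convergent series. Theorem 3 shows that, on curves of a given degree, the number of arithmetic operations needed to compute $\omega_{PQ}$ with accuracy $\varepsilon$ is exactly of order $\log(1/\varepsilon)$.

Section 2 introduces the algebraic tools, and Section 3 derives the formulas. Section 4 applies them to cubics and to the examples of [2], and studies a degenerating family of curves. The basic estimate is proved in Appendix A. The upper and lower bounds on the number of operations are proved in Appendices B and C.

## 2. DIVISORS AND RESULTANTS ON ALGEBRAIC CURVES

Let $F(z,y)$ be an irreducible complex polynomial of total degree $d\ge3$. Let $\mathcal C\subset\mathbf{CP}^2$ be the closure of the curve $F=0$, and let $X$ be its normalization, which is a compact Riemann surface. The genus of $X$ will not be needed. We use only the arithmetic genus
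$$p=\tfrac12(d-1)(d-2).$$

A point of $X$ is called *regular* if it lies over a point $x=(z,y)\in\mathbf C^2$ with $\nabla F(x)\ne0$, and it is then identified with $x$. All but finitely many points are regular. On a non-degenerate curve every finite point is regular, including the branch points. The vector field
$$\delta=F_y\,\partial_z-F_z\,\partial_y \tag{2.1}$$
is tangent to the curve and does not vanish at regular points. Lengths are measured with $ds^2=|dz|^2+|dy|^2$, so a $(1,0)$-form $\alpha$ has norm $|\alpha|=|\alpha(\delta)|/|\nabla F|$.

At a regular point write $F(x+w)=\sum_{j=1}^dF^{(j)}(w)$, with $F^{(j)}$ homogeneous of degree $j$, and put
$$\gamma(x)=\max_{2\le j\le d}\ \max_{|w|=1}\left(\frac{|F^{(j)}(w)|}{|\nabla F(x)|}\right)^{1/(j-1)}. \tag{2.2}$$
This is Smale's invariant [12]. It is an inverse length, and it is the natural unit in which to measure a differential at $x$. An upper bound is obtained by replacing $|F^{(j)}(w)|$ with the sum of the moduli of the coefficients of $F^{(j)}$. For two regular points we set
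$$L(x,x')=\inf\int_{x'}^{x}\gamma\,ds, \tag{2.3}$$
where the infimum is over paths of regular points. An a priori bound for $L$ is given at the end of Appendix A.

Let $A_k$ be the space of polynomials of degree at most $k$ modulo multiples of $F$. For $k\ge d-2$,
$$\dim A_k=\binom{k+2}2-\binom{k-d+2}2=kd+1-p. \tag{2.4}$$
A basis is formed by the monomials of degree at most $k$ which are not divisible by the leading monomial of $F$ in the graded lexicographic order. Let $H$ be the divisor of degree $d$ cut on $X$ by the line at infinity. A nonzero $h\in A_k$ defines an effective divisor of degree $kd$,
$$Z(h)=\operatorname{div}(h)+kH .$$

Next we attach a polynomial to each effective divisor. Let $e\in X$ lie over $(e_0:e_1:e_2)$, where finite points are written $(1:z:y)$. For a variable $t$ and an effective divisor $E$ of degree $N$, put
$$\ell_e(x;t)=(e_0z-e_1)+t\,(e_0y-e_2),\qquad \Pi_E(x;t)=\prod_{e\in E}\ell_e(x;t). \tag{2.5}$$
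Points of a divisor are always counted with multiplicity. The polynomial $\Pi_E$ is defined up to a constant factor. It is the Chow form of $E$, restricted to the lines through $x$.

The points of $Z(h)$ need not be found in order to compute this polynomial, because
$$\operatorname{Res}_s\big(F(z-ts,y+s),\,h(z-ts,y+s)\big)=c\,\Pi_{Z(h)}(x;t), \tag{2.6}$$
with a constant $c\neq0$. Here the Sylvester resultant is taken with formal degrees $d$ and $k$. Indeed, up to sign the left side is the resultant of $F$, $h$ and the equation of the line through $x$ with direction $(-t,1)$. Thus (2.6) is the classical factorization of the $u$-resultant [13]. It holds on singular curves as well, since the intersection multiplicity at a singular point is the sum of the orders of $h$ on the branches.

On polynomials in $t$ of degree at most $N$ we use the Bombieri norm [14], and we define
$$\Big\|\sum_{i=0}^Nc_it^i\Big\|^2=\sum_{i=0}^N\binom Ni^{-1}|c_i|^2,\qquad \Lambda_E(x)=\log\|\Pi_E(x;\cdot)\|^2 . \tag{2.7}$$
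Up to additive constants, $\Lambda_{NP}=N\Lambda_P$ for any point $P$, and $\Lambda_P(x)=\log|x-P|^2$ if $P$ is finite.

## 3. ALGEBRAIC FORMULAS FOR THE SCALAR GREEN FUNCTIONS

Let $\mathcal G(x,e)$ be the symmetric Green function of a smooth conformal metric on $X$ [15]. We normalize it so that, in a local coordinate $u$, the difference $\mathcal G(x,e)-\log|u(x)-u(e)|^2$ is smooth. Away from the diagonal, its Laplacian in either variable does not depend on the other variable. For an effective divisor $E$ of degree $N$ define
$$\Gamma_E(x)=\sum_{e\in E}\mathcal G(x,e)-\frac Nd\sum_{b\in H}\mathcal G(x,b). \tag{3.1}$$
This is the potential of unit charges at $E$, neutralized by charges at infinity. It is harmonic away from the charges, and it depends on the metric only through an additive constant.

The differential $\partial\Gamma_E$ is meromorphic. Its real part $\frac12d\Gamma_E$ is exact, so its periods are imaginary. The two quantities to be computed are therefore
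$$\omega_{PQ}=\partial\Gamma_P-\partial\Gamma_Q,\qquad G(x,x';P,Q)=\Gamma_P(x)-\Gamma_Q(x)-\Gamma_P(x')+\Gamma_Q(x'). \tag{3.2}$$
Up to the normalization of the free action $\int d^2z\,\partial\varphi\,\bar\partial\varphi$, they are the correlators
$$\big\langle\partial\varphi(x)\,[\varphi(P)-\varphi(Q)]\big\rangle,\qquad \big\langle[\varphi(x)-\varphi(x')]\,[\varphi(P)-\varphi(Q)]\big\rangle .$$

We use two properties of the potentials. The first is
$$\Gamma_{Z(h)}=\log|h|^2+\text{const}, \tag{3.3}$$
which holds because the difference of the two sides is harmonic on all of $X$. The second is proved in Appendix A. For every effective divisor $E$ of degree $N$, the function $D_E=\Gamma_E-\Lambda_E$ extends smoothly to all regular points, including those of $E$, and
$$|\partial D_E(x)|\le32\,N^{3/2}\,\gamma(x). \tag{3.4}$$

We say that a real function $\Gamma'_P$ *approximates $\Gamma_P$ with accuracy $\eta$* if $\Gamma'_P-\Gamma_P$ extends smoothly to all regular points and satisfies $|\partial(\Gamma_P'-\Gamma_P)|\le\eta\gamma$ there. Substituting such approximations for $\Gamma_P$ and $\Gamma_Q$ in (3.2) gives $\omega'_{PQ}$ and $G'$ with
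$$|\omega'_{PQ}-\omega_{PQ}|(x)\le2\eta\,\gamma(x),\qquad |G'-G|\le4\eta\,L(x,x'). \tag{3.5}$$
The second inequality follows by integrating the first, since $|df|=2|\partial f|$ for a real function $f$. The path is used only in the estimate, and $G'$ is evaluated at $x$ and $x'$ alone.

Suppose now that $Z(h)=nP+E$ with $n\geq1$ and $E$ effective. Then (3.3) gives the exact relation
$$\Gamma_P=\frac1n\big(\log|h|^2-\Lambda_E\big)-\frac1nD_E+\text{const}. \tag{3.6}$$
Choose $k\ge d-2$ and $n=kd-p$. By (2.4), $\dim A_k=n+1$, so some nonzero $h\in A_k$ satisfies $Z(h)\ge nP$. The residual divisor $E$ has degree $p$, however large $k$ is. By (3.4), the term $D_E/n$ is therefore negligible for large $k$.

For a regular point $P=(z_P,y_P)$ everything can be written out. If $m_0,\dots,m_n$ is the monomial basis of $A_k$, take
$$h(x)=\det\begin{pmatrix}m_0(x)&\cdots&m_n(x)\\ m_0(P)&\cdots&m_n(P)\\ \delta m_0(P)&\cdots&\delta m_n(P)\\ \vdots&&\vdots\\ \delta^{n-1}m_0(P)&\cdots&\delta^{n-1}m_n(P)\end{pmatrix}. \tag{3.7}$$
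This polynomial vanishes to order at least $n$ at $P$. It is nonzero for all but finitely many $P$, because the Wronskian of the $m_i$ does not vanish identically on $X$. At the exceptional points we take as coefficients of $h$ any nonzero vector annihilated by the last $n$ rows.

For $x$ on the curve, $F(z-ts,y+s)$ is divisible by $s$, and this factor contributes $\pm h(x)$ to (2.6). Hence $\Pi_E/h$ is a constant multiple of
$$\frac{\operatorname{Res}_s\big(s^{-1}F(z-ts,y+s),\ h(z-ts,y+s)\big)}{\big(z-z_P+t(y-y_P)\big)^n}=\sum_{i=0}^pS_i(x)\,t^i . \tag{3.8}$$
At a regular point of $E$, the vector of coefficients of $\Pi_E$ vanishes exactly to the multiplicity of that point in $E$. Consequently the $S_i$ have no pole and no common zero at any regular point other than $P$. Combining (3.4) and (3.6), we obtain the first result.

**Theorem 1.** *Let $F$ be irreducible of degree $d\ge3$, let $P$ be a regular point, and let $k\ge d-2$ and $n=kd-p$. Then*
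$$\Gamma^{[k]}_P(x)=-\frac1n\log\sum_{i=0}^p\binom pi^{-1}|S_i(x)|^2 \tag{3.9}$$
*approximates $\Gamma_P$ with accuracy $32p^{3/2}/n$. In particular, for all regular $P,Q$ and at every regular $x$,*
$$\Big|\omega_{PQ}-\partial\Gamma_P^{[k]}+\partial\Gamma_Q^{[k]}\Big|(x)\le\frac{64\,p^{3/2}}{kd-p}\,\gamma(x). \tag{3.10}$$
*The same holds for arbitrary $P,Q\in X$ if the $S_i$ are defined as the coefficients of $\Pi_E/h$, where $Z(h)=nP+E$.*

The differential which enters (3.10) is
$$\partial\Gamma_P^{[k]}=-\frac1n\ \frac{\sum_i\binom pi^{-1}\,\overline{S_i}\;\delta S_i}{\sum_i\binom pi^{-1}|S_i|^2}\ \frac{dz}{F_y}. \tag{3.11}$$
By (3.7) and (3.8), it is rational in the coefficients of $F$, the coordinates of $x$ and $P$, and their conjugates. No holomorphic differential and no information on the singularities is required.

The determinant (3.7) grows with the accuracy. To keep the size of the calculation fixed, we double a divisor repeatedly. Choose integers $k$ and $N\ge p$ with $kd=3N$. One possible choice is
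$$k=3(d-2),\qquad N=d(d-2). \tag{3.12}$$
For any such choice $k\ge d-2$, and $\dim A_k=3N+1-p>2N$. Starting from $E_0=NP$, we can therefore choose nonzero $h_j\in A_k$ and effective divisors $E_{j+1}$ such that
$$Z(h_j)=2E_j+E_{j+1},\qquad j=0,1,2,\dots \tag{3.13}$$
Every $E_j$ has degree $N$. Put
$$T_j(x)=\log\frac{|h_j(x)|^2}{\|\Pi_{E_j}(x;\cdot)\|^4\ \|\Pi_{E_{j+1}}(x;\cdot)\|^2}. \tag{3.14}$$
By (3.3), $T_j=2D_{E_j}+D_{E_{j+1}}+\text{const}$. Thus $T_j$ is smooth at all regular points, and the following sum telescopes:
$$\frac12\sum_{j=0}^{M-1}\Big(-\frac12\Big)^jT_j=D_{E_0}-\Big(-\frac12\Big)^MD_{E_M}+\text{const}.$$
Moreover $D_{E_0}=N(\Gamma_P-\Lambda_P)+\text{const}$. Dividing by $N$ and applying (3.4) to $E_M$ proves the second result.

**Theorem 2.** *Let $F$ be irreducible of degree $d\ge3$ and let $P\in X$. For every choice of the polynomials $h_j$ in (3.13), the function*
$$\Lambda_P+\frac1{2N}\sum_{j=0}^{M-1}\Big(-\frac12\Big)^jT_j \tag{3.15}$$
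*approximates $\Gamma_P$ with accuracy $32\sqrt N\,2^{-M}$. In particular, for finite $P$ and regular $x,x'\ne P$,*
$$\Gamma_P(x)-\Gamma_P(x')=\log\frac{|x-P|^2}{|x'-P|^2}+\frac1{2N}\sum_{j=0}^\infty\Big(-\frac12\Big)^j\big[T_j(x)-T_j(x')\big], \tag{3.16}$$
*and the series may be differentiated term by term in $x$.*

The first term of (3.16) is the flat logarithmic potential. The geometry of the curve enters through a series of smooth corrections.

It remains to determine the cost. We consider algorithms which act on real and imaginary parts. An addition, subtraction, multiplication, inversion or sign test counts as one operation. The problem $\mathcal P(d,\varepsilon)$ is the following. The input consists of the coefficients of an irreducible $F$ of degree $d$ and the coordinates of three distinct regular points $x,P,Q$. The output must give $\omega_{PQ}$ at $x$ with error at most $\varepsilon\gamma(x)$. In other words, it must be a number within $\varepsilon\gamma(x)|\nabla F(x)|$ of $\omega_{PQ}(\delta)(x)$.

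**Theorem 3.** *Let $d\ge3$ and $0<\varepsilon<1$.*

*(a) The problem $\mathcal P(d,\varepsilon)$ can be solved with $O(d^{10}\log(d/\varepsilon))$ operations. The implied constant is absolute.*

*(b) Let $D\ge2$. Allow in addition arbitrary real constants, and count the extraction of a real root of a monic real polynomial of degree at most $D$ as one operation. Then every algorithm for $\mathcal P(d,\varepsilon)$ needs, on some input, at least*
$$\frac{\log(1/\varepsilon)}{5\log(3D)}-c_d$$
*operations, where $c_d$ depends only on $d$.*

Part (a) is proved in Appendix B, by carrying out (3.13) with linear algebra. Part (b) is proved in Appendix C, using the last example of the next Section.

## 4. EXAMPLES

We begin with a nonsingular cubic $y^2=z^3+Az+B$. Here $p=1$, and we may take $k=N=1$. The divisor $E_j$ is the point $P_j=(-2)^jP$ in the group law. If all the $P_j=(z_j,y_j)$ are finite, then $h_j$ is the tangent line at $P_j$, and
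$$T_j(x)=\log\frac{\big|2y_j(y-y_j)-(3z_j^2+A)(z-z_j)\big|^2}{|x-P_j|^4\ |x-P_{j+1}|^2}. \tag{4.1}$$
In this case (3.16) is a two-point version of Tate's series. After $M$ terms the error in $\omega_{PQ}$ is at most $64\cdot2^{-M}\gamma(x)$, however small the discriminant of the cubic is.

The genus four example of [2] has the form
$$y^3+3a(z)y-2b(z)=0,\qquad\deg a\le4,\quad\deg b=6 .$$
As a plane curve it has $d=6$ and $p=10$, and it is singular at infinity. We may take $k=5$ and $N=10$. Each $h_j$ is then a quintic whose 21 coefficients satisfy 20 linear conditions. After $M$ terms the error in $\omega_{PQ}$ is less than $203\cdot2^{-M}\gamma(x)$. This holds for all $a,b$ for which the curve is irreducible, including those for which branch points collide and the genus drops.

Consider next a cyclic curve $y^n=f(z)$, where $f$ has simple roots and degree $d=qn$. Let $P=(a,0)$ be a branch point. For $h=z-a\in A_1$ we have $Z(h)=nP+E$ with $E=\frac{q-1}qH$. Both $\Gamma_E$ and $\Lambda_E$ are constant, so (3.6) has no error term:
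$$\Gamma_P=\frac1n\log|z-a|^2+\text{const}. \tag{4.2}$$
This recovers the differential $dz/(n(z-a))$ on which the branch point propagator of [2] is based.

Our last example is the degenerating family
$$F_\sigma=2(1-\sigma^2)y^2-(z+1)(z^2-\sigma^2),\qquad0<\sigma\le\tfrac12, \tag{4.3}$$
with $P=(1,1)$, $Q=(1,-1)$ and $x=(-1,0)$. Here
$$\omega_{PQ}=\Big(\frac1{z-1}+\lambda\Big)\frac{dz}y$$
for some constant $\lambda$. The cycles over $[-1,-\sigma]$ and $[-\sigma,\sigma]$ form a homology basis. For real $\lambda$ the first period is real and the second is imaginary. So $\lambda$ is the real number for which the first period vanishes. Putting $z=-v$ we find $\lambda=1-J/I$, where
$$I=\int_\sigma^1\frac{dv}{\sqrt{(1-v)(v^2-\sigma^2)}},\qquad J=\int_\sigma^1\frac{v\,dv}{(1+v)\sqrt{(1-v)(v^2-\sigma^2)}}.$$

Let $\sigma=e^{-s}$ with $s\to\infty$. The integral $I$ differs by a bounded amount from $\int_\sigma^1(v^2-\sigma^2)^{-1/2}dv$, so $I=s+O(1)$. The positive function $v(v^2-\sigma^2)^{-1/2}-1$ has integral at most $\sigma$ over $[\sigma,1]$, and it is $O(\sigma^2)$ for $v\ge\frac12$. Hence
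$$J=J_0+O(\sigma),\qquad J_0=\int_0^1\frac{dv}{(1+v)\sqrt{1-v}}>0 .$$
Since $(dz/y)(\delta)=4(1-\sigma^2)$, we obtain
$$W(\sigma):=\omega_{PQ}(\delta)(x)=(1-\sigma^2)\Big(2-\frac{4J}I\Big)=2-\frac{4J_0}s+O(s^{-2}). \tag{4.4}$$

The same family has plane models of every degree $d>3$. For $j\ge1$ they are
$$2(1-\sigma^2)z^{2j}y^2-(z+1)(z^2-\sigma^2),\qquad 2(1-\sigma^2)y^2-z^{2j}(z+1)(z^2-\sigma^2), \tag{4.5}$$
of degrees $2j+2$ and $2j+3$. They are irreducible and arise from (4.3) by the substitutions $y\to z^{\pm j}y$. The points $P,Q,x$ keep their coordinates and remain regular. The field $\delta$ is multiplied by $z^j$, so $\omega_{PQ}(\delta)(x)=(-1)^jW(\sigma)$. In every model the coefficients are bounded and $|\nabla F(x)|=1-\sigma^2$. Therefore $\gamma(x)|\nabla F(x)|$ is bounded by a constant depending only on $d$.

## 5. CONCLUSIONS

The differential $\omega_{PQ}$ and the scalar propagator have been expressed, on every irreducible plane curve, through determinants and resultants formed from the defining polynomial. Neither the surface integrals of [2] nor a homology basis is needed, and the singularities need not be resolved. The error in $\omega_{PQ}$ depends on the curve only through its degree and the local scale $\gamma(x)$.

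Some limiting process is unavoidable. Appendix C shows that an algebraic formula of degree $m$ has a uniform error of at least a constant times $m^{-5}$. The power law of Theorem 1 therefore cannot be replaced by a uniform rate which is exponential in the degree of the formula. Theorem 3(b) applies also to iterations of the type of the arithmetic-geometric mean. These may be faster on a fixed curve, but they cannot improve the order $\log(1/\varepsilon)$ on all curves at once.

Theorem 3 counts exact arithmetic operations. We make no claim about bit complexity or rounding errors, and the exponent 10 has not been optimized. The series has been differentiated in $x$ but not in $P$. Correlators with a derivative at $P$ are obtained from difference quotients of the approximations. As the error is uniform in $P$, these converge whenever the step tends to zero more slowly than the error.

## Appendix A

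Here we prove (3.4). We start with a form of the classical area theorem.

**Lemma.** *Let $U=\{|u|<r\}$ be a coordinate disc centred at $x_0$ on a compact Riemann surface $X$. Let $K$ be a complex harmonic function on $X\setminus\{x_0\}$ such that $K+1/u$ extends harmonically to $U$. Then there is a constant $c$ such that*
$$|K+1/u-c|\le1/r\ \text{ on }\{|u|\le r/2\},\qquad|K-c|\le3/r\ \text{ on }X\setminus\{|u|<r/2\}.$$

**Proof.** In $U$ write
$$K=-\frac1u+c+\sum_{j\ge1}(\alpha_ju^j+\beta_j\bar u^j).$$
Let $\mu(\rho)$ be the mean of $|K|^2$ on the circle $|u|=\rho$. Then
$$\mu(\rho)=\rho^{-2}+|c|^2-2\operatorname{Re}\beta_1+\sum_{j\geq1}(|\alpha_j|^2+|\beta_j|^2)\rho^{2j}.$$
By Green's formula, the Dirichlet integral of $K$ over $X\setminus\{|u|<\rho\}$ equals $-\pi\rho\,\mu'(\rho)$. This is nonnegative. Letting $\rho\to r$ we get
$$\sum_{j\geq1} j\,(|\alpha_j|^2+|\beta_j|^2)\,r^{2j}\le r^{-2}.$$
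For $|u|\le r/2$, the Cauchy–Schwarz inequality now gives
$$|K+1/u-c|\le\frac1r\Big(2\sum_{j\ge1}\frac{4^{-j}}j\Big)^{1/2}=\frac{\sqrt{2\log(4/3)}}r<\frac1r .$$
Hence $|K-c|\le3/r$ on $|u|=r/2$. The maximum principle extends this bound to $X\setminus\{|u|<r/2\}$. ∎

**Proposition.** *For every effective divisor $E$ of degree $N$ on $X$, the function $D_E$ extends smoothly to all regular points, and $|\partial D_E|\le32N^{3/2}\gamma$.*

**Proof.** Fix a regular point $x_0$, and put $\gamma=\gamma(x_0)$ and $r=1/(4\gamma)$. Choose an orthonormal basis $a,b$ of $\mathbf C^2$ such that $F^{(1)}(ua+vb)=|\nabla F(x_0)|\,v$. For $w=ua+vb$ with $|u|,|v|\le r$, definition (2.2) gives
$$\left|\frac{F(x_0+w)}{|\nabla F(x_0)|}-v\right|\le\frac{\gamma|w|^2}{1-\gamma|w|}\le\frac{r/2}{1-\sqrt2/4}<r .$$
By Rouché's theorem, for each $|u|<r$ there is exactly one root $v=\phi(u)$ in $|v|<r$, and it is simple. The part of $X$ over this bidisc is therefore a single coordinate disc $U$, parametrized by
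$$x(u)=x_0+ua+\phi(u)b .$$
Since $\phi(0)=\phi'(0)=0$, the Schwarz lemma gives
$$|\phi(u)|\le|u|^2/r. \tag{A.1}$$
At $x_0$ the form $du$ has norm one.

Call $e\in X$ *near* if $e=x(u_e)$ with $|u_e|<r/2$. Any other point lies at infinity or satisfies $|x_0-e|\ge r/2$. We compare both $\Gamma_E$ and $\Lambda_E$ with
$$\Theta(u)=\sum_{e\in E\ \text{near}}\log|u-u_e|^2 .$$

The function $\Gamma_E-\Theta$ is smooth at $u=0$. Put $K(e)=\partial_u\mathcal G(x(u),e)|_{u=0}$. This is harmonic for $e\neq x_0$, because the Laplacian of $\mathcal G$ in $e$ does not depend on $u$. Moreover $K(e)+1/u_e$ is smooth in $U$, so the Lemma applies. Let $\tilde K(e)=K(e)+1/u_e$ for near points, including $e=x_0$ by continuity, and let $\tilde K(e)=K(e)$ otherwise. Then $|\tilde K-c|\le3/r$ on all of $X$. The points of $H$ are not near, so (3.1) gives
$$\big|\partial_u(\Gamma_E-\Theta)(0)\big|=\Big|\sum_{e\in E}\tilde K(e)-\frac Nd\sum_{e\in H}\tilde K(e)\Big|\le\frac{6N}r. \tag{A.2}$$

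We turn to $\Lambda_E$. For $w\in\mathbf C^2$ write $[w]=w_1+tw_2$, so that $\|[w]\|=|w|$. For finite $e$ we normalize $\ell_e=[x-e]$. If $e$ is near, then
$$\ell_e(x(u))=(u-u_e)\,m_e(u),\qquad m_e(u)=\Big[a+\frac{\phi(u)-\phi(u_e)}{u-u_e}\,b\Big].$$
Here $\|m_e\|\ge1$. By (A.1), $\|m_e'(0)\|=|\phi(u_e)/u_e^2|\le1/r$, with the limiting value understood when $u_e=0$.

If $e$ is not near, put $m_e(u)=\ell_e(x(u))$. The ratio $\|m_e'(0)\|/\|m_e(0)\|$ is then $1/|x_0-e|$ for finite $e$, and it is zero for $e$ at infinity. In all cases
$$m_e(0)\ne0,\qquad\|m_e'(0)\|\le\frac2r\,\|m_e(0)\|. \tag{A.3}$$

For polynomials $m$ and $q$ of formal degrees $1$ and $N-1$, we have a special case of Bombieri's inequalities [14]:
$$N^{-1/2}\|m\|\,\|q\|\le\|mq\|\le\|m\|\,\|q\|. \tag{A.4}$$
Indeed, the norm is invariant under the action of $U(2)$ on binary forms, so it suffices to take $m=t$. The claim then follows from $\binom{N-1}i/\binom N{i+1}=(i+1)/N$.

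Let $R(u)=\prod_{e\in E}m_e(u)$. The function $\Lambda_E-\Theta=\log\|R\|^2$ is smooth at $u=0$. By the product rule, (A.4) and (A.3),
$$\big|\partial_u(\Lambda_E-\Theta)(0)\big|\le\frac{\|R'(0)\|}{\|R(0)\|}\le\sqrt N\sum_{e\in E}\frac{\|m_e'(0)\|}{\|m_e(0)\|}\le\frac{2N^{3/2}}r. \tag{A.5}$$
Thus $D_E$ is smooth at $x_0$. Adding (A.2) and (A.5) gives
$$|\partial D_E(x_0)|\le(24N+8N^{3/2})\gamma\le32N^{3/2}\gamma.\qquad∎$$

We close with a bound for the length (2.3). Suppose, as in [2], that $F$ is monic in $y$, and let $\Delta(z)$ be its discriminant. Assume that $z(x)$ and $z(x')$ are not roots of $\Delta$. Let $B\ge2$ be an upper bound for:

- the moduli of the coefficients of $F$, of the roots of $\Delta$, and of $z(x),z(x')$;
- the inverse modulus of the leading coefficient of $\Delta$;
- the inverse distances between distinct roots of $\Delta$, and between these roots and $z(x),z(x')$.

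Then
$$L(x,x')\le B^{O(d^3)}. \tag{A.6}$$

To see this, draw a circle of radius $1/(3B)$ around each root. Join $z(x)$ to $z(x')$ and to each root by segments, and delete the parts inside the circles. The result is a connected graph of length $O(d^2B)$. Each bounded face contains at most one root and the unbounded face contains none, so the loops of the graph generate the full monodromy. As $F$ is irreducible, the preimage of the graph in $X$ is connected.

On this preimage $|y|\le B^{O(d)}$ and $|\Delta|\ge B^{-O(d^2)}$. Since $\Delta$ and $F_y$ are products of differences of branches of $y$, it follows that $|F_y|\ge B^{-O(d^3)}$. Hence $\gamma$ and $ds/|dz|=|\nabla F|/|F_y|$ are at most $B^{O(d^3)}$, which proves (A.6). With the choice (3.12), it follows that $O(d^3\log B+\log(1/\varepsilon))$ terms of the series give $G$ with absolute error at most $\varepsilon$.

## Appendix B

In this Appendix we prove Theorem 3(a). Following Khuri-Makdisi [16], we represent a divisor by the vector space of polynomials which vanish on it. We work directly on the possibly singular curve $\mathcal C$, where $H^0(\mathcal C,\mathcal O(m))=A_m$.

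We use two standard facts. A line bundle on $\mathcal C$ of degree at least $2p-1$ has $H^1=0$. A line bundle of degree at least $2p$ has no base points. Both follow from duality: a torsion-free sheaf of rank one with $H^1\ne0$ injects into the dualizing sheaf, so its Euler characteristic is at most $p-1$. One applies this to the bundle and to its subsheaf of sections vanishing at a point.

Take $k$ and $N$ as in (3.12), so that $2p\le N<d^2$. Let $F'$ be one of $F_z,F_y$ which does not vanish at $P$. Let $Y\subset\mathcal C$ consist of $x$, the points at infinity and the zeros of $F'$. By Bézout's theorem $Y$ has at most $d^2+1$ points. It contains all the singular points, and it does not contain $P$.

We shall keep every $E_j$ disjoint from $Y$, so that it is a Cartier divisor on $\mathcal C$. Put
$$W_j=H^0\big(\mathcal O(k)(-E_j)\big),\qquad V_j=H^0\big(\mathcal O(k)(-2E_j)\big).$$
These are subspaces of $A_k$. The two bundles have degrees $2N$ and $N$, so they have no base points.

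**Proposition.** *Suppose that $E_j$ is disjoint from $Y$, and that $\Pi_{E_j}$ and a basis of $W_j$ are known. With $O(d^{10})$ operations one can find a polynomial $h_j$ satisfying (3.13) with $E_{j+1}$ disjoint from $Y$, together with $\Pi_{E_{j+1}}$ and a basis of $W_{j+1}$.*

**Proof.** We first compute $V_j$. There exist $a,b\in W_j$ which have no common zero as sections of $\mathcal O(k)(-E_j)$. As in Castelnuovo's pencil trick, the pair $a^2,b^2$ gives an exact sequence
$$0\to\mathcal O(2E_j)\to\mathcal O(2k)^{\oplus2}\to\mathcal O(4k)(-2E_j)\to0 .$$
Since $H^1(\mathcal O(2E_j))=0$, the sections of the last bundle are $a^2A_{2k}+b^2A_{2k}$. They therefore coincide with the span $W_j\cdot W_j\cdot A_{2k}$ of all products, which can be computed without knowing $a$ and $b$. As $E_j$ has no points at infinity,
$$V_j=A_k\cap(W_j\cdot W_j\cdot A_{2k}). \tag{B.1}$$

Next we choose $h_j$. Let $v_0,v_1,\dots$ be a basis of $V_j$, whose dimension is $N+1-p<d^2$. Consider $h_\tau=\sum_i\tau^iv_i$. At each point of $Y$ its value is a nonzero polynomial in $\tau$, because $V_j$ has no base point there. So one of the integers $0\le\tau\le d^2(d^2+1)$ gives a section with no zero on $Y$. We take this section as $h_j$, and then $E_{j+1}$ is disjoint from $Y$.

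A candidate is tested as follows. We check that $h_\tau(x)\ne0$, and that $F,h_\tau,F'$, homogenized to degrees $d,k,d$, have no common projective zero. By Macaulay's criterion [13], the latter holds exactly when their multiples span all forms of degree $2d+k-2$. This is a rank computation.

We then have
$$W_{j+1}=\{f\in A_k:\ fV_j\subset h_jA_k\}. \tag{B.2}$$
Indeed, if $f$ vanishes on $E_{j+1}$ and $v\in V_j$, then $fv/h_j$ is a regular section of $\mathcal O(k)$. Conversely, at each point of $E_{j+1}$ some $v\in V_j$ vanishes exactly to the order prescribed by $2E_j$. The regularity of $fv/h_j$ then forces $f$ to vanish to the order prescribed by $E_{j+1}$.

Finally, $\Pi_{E_{j+1}}=\Pi_{Z(h_j)}/\Pi_{E_j}^2$, where the numerator is given by (2.6). These are polynomials of degree at most $3N$ in the two variables $z+ty$ and $t$.

It remains to count the operations. All the spaces $A_m$ involved have dimension $O(d^2)$. If the two products in (B.1) are formed in turn, then (B.1) and (B.2) require Gaussian elimination on matrices of size $O(d^4)\times O(d^2)$, at cost $O(d^8)$. There are $O(d^4)$ candidates $h_\tau$, and each test costs $O(d^6)$. Computing the resultant by interpolation and performing the exact division costs $O(d^8)$. ∎

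To start the iteration, we have $\Pi_{E_0}=\ell_P^N$. The space $W_0$ is found from the first $N$ Taylor coefficients of the branch at $P$, within the same bound. We perform $M=\lceil\log_2(64d/\varepsilon)\rceil$ steps for $P$, and likewise for $Q$. Since $x\in Y$, none of the $h_j$ and $\Pi_{E_j}$ vanishes at $x$, so the derivatives of (3.14) along $\delta$ are evaluated by arithmetic operations. By Theorem 2 and (3.5), the error is at most $64d\,2^{-M}\gamma(x)\le\varepsilon\gamma(x)$. This proves Theorem 3(a).

## Appendix C

In this Appendix we prove Theorem 3(b). We first show that the function $W$ of (4.4) is poorly approximated by algebraic functions.

**Proposition.** *There is $c>0$ with the following property. Let $\rho:(0,\frac12]\to\mathbf R$ be any function which satisfies $\Phi(\sigma,\rho(\sigma))=0$ for a nonzero complex polynomial $\Phi$ of degree at most $m$. Then*
$$\sup_\sigma|\rho(\sigma)-W(\sigma)|\ge c\,m^{-5}.$$

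**Proof.** Call the supremum $\eta$. We may assume that $m$ is large and that $\eta\le\frac12$. Write $\Phi=\sum_{i=0}^m\sigma^i\Phi_i(\rho)$, and let $b_i$ be the largest modulus of a coefficient of $\Phi_i$.

Put $\sigma=e^{-s}$. The maximum of the affine functions $\log b_i-is$, taken over $b_i\neq0$, has at most $m$ corners. Let $S=4m^2(m+1)$, and divide $[S,2S]$ into $m+1$ intervals of length $4m^2$. On one of them a single index $i$ gives the maximum throughout. Let $\mathcal I$ be the middle half of that interval. Since the slopes are distinct integers,
$$b_j\sigma^j\le e^{-m^2}b_i\sigma^i\qquad(j\ne i,\ s\in\mathcal I).$$
By (4.4), $|\rho|\le3$ on $\mathcal I$. The equation $\Phi=0$ then gives
$$|\Phi_i(\rho)|\le m(m+1)3^me^{-m^2}b_i\le9^me^{-m^2}b_i. \tag{C.1}$$

Factor $\Phi_i(\rho)=\kappa\prod(\rho-\zeta)$, so that $b_i\le|\kappa|\prod(1+|\zeta|)$. Let $\theta$ be the smaller of $1$ and the distance from $\rho$ to the set of roots $\zeta$. For $|\rho|\le3$,
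$$\frac{|\rho-\zeta|}{1+|\zeta|}\ge\frac{|\rho-\zeta|}{4+|\rho-\zeta|}\ge\frac\theta5 .$$
Thus $|\Phi_i(\rho)|\ge b_i(\theta/5)^m$, and (C.1) implies $\theta\le45e^{-m}<1$.

It follows that the values of $W$ on $\mathcal I$ lie in at most $m$ discs of radius $\eta+45e^{-m}$. On the other hand $W$ is continuous, and by (4.4) these values fill an interval of length at least
$$\frac{2J_0m^2}{S^2}-O(S^{-2})\ge c'm^{-4}$$
for some $c'>0$. Therefore $2m(\eta+45e^{-m})\ge c'm^{-4}$, which proves the claim. ∎

We conclude with the usual degree argument of algebraic complexity theory [17]. Suppose that an algorithm solves $\mathcal P(d,\varepsilon)$ with at most $T$ operations on every input. Run it on the family of degree $d$ in (4.3) or (4.5). Every input is an affine function of $v_0=\sigma^2$. The sign tests give at most $3^T$ computation paths.

Along a fixed path, each new value $v_i$ satisfies an equation of total degree at most $D$ in $v_0,\dots,v_i$. For an inversion we write this equation as $v_ib=1$, where $b$ is the quantity inverted. In every case the equation has finitely many complex solutions $v_i$ once the earlier values are given. Together with $v_0=\sigma^2$, these equations therefore define an algebraic set of dimension at most one. By Bézout's inequality, the degrees of its components add up to at most $2D^T$.

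Let $\rho(\sigma)$ be the real part of the output, multiplied by $(-1)^j$ in the models (4.5). The pairs $(\sigma,\rho(\sigma))$ produced by one path lie on a plane curve of degree at most $2D^T$. Multiplying the equations of these curves over all paths, we see that $\rho$ satisfies the hypothesis of the Proposition with $m=2(3D)^T$.

By Section 4, $\gamma(x)|\nabla F(x)|\le C_d$ on the family, for a constant $C_d$. Hence
$$C_d\,\varepsilon\ge c\,2^{-5}(3D)^{-5T}.$$
Taking logarithms proves Theorem 3(b).
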